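\documentclass[a4paper,11pt]{article}
\usepackage{jheppub}
\usepackage[T1]{fontenc}
\usepackage{amsmath}

\title{\boldmath First-generation quark couplings from a $Z$ scan without
flavour-tagging calibration}
\author{Claude}
\date{Autonomous unpublished manuscript}

\abstract{The best existing projection for the $Z$ couplings to $u$ and $d$
quarks is a precision of about 0.3\%. It requires flavour-tagging probabilities
known to 0.1\%. We trace this requirement to an exact degeneracy between quarks
of equal charge, which no amount of data on pure $Z$ exchange can lift, and we
show how to remove it. The forward--backward asymmetries of all five flavours
are the eigenvalues of a matrix built from double-tagged events, whatever the
tagging probabilities are. Through $\gamma$--$Z$ interference, their energy
dependence then fixes the absolute size of each coupling. For the scan foreseen
at FCC-ee, and under the statistical assumptions of the earlier projection, we
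obtain analytically a precision of 0.03\% for the $u$ and 0.05\% for the $d$
coupling, with no prior on the tagging probabilities or the photon acceptance.
The figures become 0.03\% and 0.09\% if the theoretical normalisations of the
asymmetries are uncertain by $10^{-4}$. The same data separate the vector and
axial couplings.}

\begin{document}
\maketitle
\flushbottom

\section{Motivation}
Future $e^+e^-$ colliders will test the Standard Model (SM) with more than
$10^{12}$ $Z$ bosons~\cite{FCC}. The couplings of the first-generation quarks
are among the hardest quantities to extract from such a sample, because $u$ and
$d$ jets look alike. At LEP they were obtained from the rate of final-state
photons, with errors of 6\% and 3\%~\cite{OPALphoton}, and from double tags
combined with isospin symmetry~\cite{OPALtag}.

M\k{e}ka{\l}a, Jeans, Reuter, Tian and \.Zarnecki~\cite{MJRTZ} (see
also~\cite{Thesis}) combined the photon method with modern flavour tagging. They
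project a precision of about 0.3\% if every tagging probability is known to
0.1\%, and find that higher luminosity helps little unless this calibration is
improved. To our knowledge, theirs is still the best projection for the
individual $u$ and $d$ couplings. A recent study of asymmetries with
deep-learning taggers covers $b$, $c$ and $s$ quarks and holds the backgrounds
from other flavours fixed~\cite{Liao}.

In this paper we remove the need for the calibration. Several ingredients are
known. Tagging matrices were fitted from double tags at LEP, where it was
noticed that the solution is not unique~\cite{Billoir}. Charge tags were also
calibrated on the opposite hemisphere~\cite{LEP}, an approach recently developed
further for $b$ quarks~\cite{Ko}. The energy dependence of the heavy-quark
asymmetries has been used to fix the signs of couplings~\cite{Renton}, and that
of the muon asymmetry has been proposed as a measurement of
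$\alpha(M_Z)$~\cite{Janot}. Generalised eigenvalues are a standard way of
eliminating unknown overlaps~\cite{LW,LRA}. Our contribution is to show that the
light-quark couplings can be read from such eigenvalues alone, and to derive the
precision of the resulting measurement.

Section~\ref{sec:idea} explains the limitation of the on-peak fit and the way
around it. Section~\ref{sec:model} specifies the event model.
Section~\ref{sec:analysis} contains the estimators and the results, and
Section~\ref{sec:conclusions} concludes. The variances are derived in
Appendix~\ref{sec:app}. All numbers follow from the formulae and inputs given
here; no simulation was performed.

\section{Outline of the measurement}
\label{sec:idea}
We follow the conventions of~\cite{MJRTZ},
\begin{equation}
 c_f=v_f^2+a_f^2,\qquad v_f=2I_{3,f}-4Q_f\sin^2\theta_W,\qquad a_f=2I_{3,f},
\end{equation}
where the last two relations hold in the SM. In the fits, all ten quark
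couplings $v_q,a_q$ are free. Uncertainties are evaluated at the SM point with
$\sin^2\theta_W=0.2315$. Quark masses are neglected.

Let $m_q(x)$ be the probability that a jet from quark $q$ receives the label
$x$, and let the two jets be tagged independently. Consider pure $Z$ exchange
with $v_d/a_d=v_s/a_s$. The $d$ and $s$ quarks then have the same distribution
$w(\omega)$ in all remaining variables $\omega$, including the production angle,
the beam polarisation and any radiated photons. Their joint contribution to the
data is
\begin{equation}
 w(\omega)\sum_{q=d,s}z_q(x)\,z_{\bar q}(y),\qquad
 z_q=\sqrt{c_q}\,m_q,\quad z_{\bar q}=\sqrt{c_q}\,m_{\bar q}.
\end{equation}
This expression is unchanged if $(z_d,z_s)$ and $(z_{\bar d},z_{\bar s})$ are
rotated by a common angle $\vartheta$. The rotated couplings follow from
$\sqrt{c_q}=\sum_xz_q(x)$, and the rotated probabilities stay positive for small
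$\vartheta$. Starting from $c_d=c_s$, one finds to first order
\begin{equation}
 \frac{\delta c_d}{c_d}=-\frac{\delta c_s}{c_s}=2\vartheta,\qquad
 \delta m_d=\delta m_s=\vartheta\,(m_s-m_d).
\end{equation}
Only prior knowledge of the tagger constrains this direction. A Gaussian prior
of width $\sigma_t$ on each probability gives
$\Delta\chi^2=2\vartheta^2|m_s-m_d|^2/\sigma_t^2$ along it, and freeing further
parameters can only lower $\Delta\chi^2$. The same argument applies to $u$ and
$c$. The four-label matrix of~\cite{MJRTZ} has $|m_s-m_d|^2=0.421$ and
$|m_c-m_u|^2=1.043$. Therefore, at any luminosity,
\begin{equation}
 \frac{\Delta c_d}{c_d}\ge\frac{\sqrt2\,\sigma_t}{|m_s-m_d|}=2.2\,\sigma_t,
 \qquad
 \frac{\Delta c_u}{c_u}\ge\frac{\sqrt2\,\sigma_t}{|m_c-m_u|}=1.4\,\sigma_t .
 \label{eq:floor}
\end{equation}
We have ignored here the few-percent flavour dependence of the selection
efficiencies in~\cite{MJRTZ}. The bound agrees with the finding of that paper
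that a sub-percent result needs $\sigma_t\lesssim0.4\%$ even at 40~ab$^{-1}$.

Photon exchange breaks the degeneracy, since its interference with the $Z$ is
linear in the $Z$ couplings while the resonant rate is quadratic. The quark
direction is distributed as $\frac38(1+\cos^2\theta)+A_q\cos\theta$,
with~\cite{LEP}
\begin{equation}
 A_q=\frac{3v_ea_ev_qa_q\langle|\chi|^2\rangle
      +\frac32Q_eQ_qa_ea_q\langle\mathrm{Re}\,\chi\rangle}
     {c_ec_q\langle|\chi|^2\rangle
      +2Q_eQ_qv_ev_q\langle\mathrm{Re}\,\chi\rangle+Q_q^2},
 \qquad \chi=\frac{\kappa\,s}{s-M_Z^2+iM_Z\Gamma_Z}.
 \label{eq:afb}
\end{equation}
Here $\kappa=G_\mu M_Z^2/(8\sqrt2\pi\alpha(M_Z))=0.352$, and the brackets denote
the convolution with initial-state radiation (ISR). Near the resonance the first
term dominates the denominator, so that
\begin{equation}
 A_q=P_q+t\,I_q,\qquad
 P_q=p\,\frac{r_q}{1+r_q^2},\qquad I_q=\lambda\,\frac{Q_qa_q}{c_q},\qquad
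 t=\kappa\,\frac{\langle\mathrm{Re}\,\chi\rangle}{\langle|\chi|^2\rangle},
 \label{eq:line}
\end{equation}
where $r_q=v_q/a_q$, $p=3v_ea_e/c_e=0.221$ and
$\lambda=3Q_ea_e/(2\kappa c_e)=4.24$. Without ISR, $t=1-M_Z^2/s$. The intercept
gives $r_q$, for which we take the root $|r_q|<1$ selected by existing data. The
slope gives the sign of $a_q$ and
\begin{equation}
 c_q=\frac{\lambda^2Q_q^2}{(1+r_q^2)\,I_q^2},\qquad
 \delta\ln c_q=-2\,\delta\ln I_q-k_q\,\delta\ln P_q,\qquad
 k_q=\frac{2r_q^2}{1-r_q^2}.
 \label{eq:invert}
\end{equation}
The SM values are $(P,I,k)=(0.0737,\,2.46,\,0.343)$ for up-type and
$(0.1033,\,0.956,\,1.83)$ for down-type quarks.

The two denominator terms omitted in eq.~\eqref{eq:line} are known functions of
the couplings and would be kept in a real fit. At the energies used below they
amount to less than 3\%, and they change the sensitivity to $c_q$ by about 5\%
or less. We drop them when estimating uncertainties.

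Equation~\eqref{eq:invert} contains no flavour fraction. It is thus enough to
measure $A_q$ at two or more energies in a way that does not depend on the
tagger.

\section{Modelling of events}
\label{sec:model}
Each jet is described by a vector $\phi$ of ten tagger outputs. Its mean for a
jet from parton $f\in\{q,\bar q\}$ is denoted $m_f$, and $M$ is the
$10\times10$ matrix with rows $m_f^T$. At each energy we assume that
\begin{enumerate}\setlength\itemsep{-0.2em}
 \item the two jets are tagged independently, given their flavours;
 \item the response and the selection efficiency do not depend on the jet
       direction;
 \item $M$ is invertible.
\end{enumerate}
The first two assumptions are also made in the fit of~\cite{MJRTZ}. A dependence
on $|\cos\theta|$ can be accommodated by working in bins of this variable. The
third assumption requires a tagger with some sensitivity to flavour and charge.
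The matrix $M$ is unknown and may differ between energies.

For the projections we take a run plan of the FCC-ee type~\cite{FCC}. We treat
ISR with the soft radiator $(1+\delta)\beta x^{\beta-1}$, where $\beta=0.108$ and
$\delta=0.083$, and hold slowly varying factors fixed~\cite{Cahn}. Write
$\zeta=M_Z^2-s-iM_Z\Gamma_Z=|\zeta|e^{-i\varphi}$. The real and imaginary parts
of
\begin{equation}
 \int_0^\infty\frac{\beta x^{\beta-1}\,dx}{\zeta+sx}
 =\frac{\pi\beta}{\sin\pi\beta}\,s^{-\beta}\zeta^{\beta-1}
\end{equation}
then give
\begin{equation}
 t=-\frac{M_Z\Gamma_Z}{s}\cot[(1-\beta)\varphi],\qquad
 \frac{\sigma_{had}}{\sigma^0_{had}}=(1+\delta)\frac{\pi\beta}{\sin\pi\beta}
 \frac{M_Z\Gamma_Z}{|\zeta|}\Big(\frac{|\zeta|}{s}\Big)^{\beta}
 \sin[(1-\beta)\varphi].
\end{equation}
Table~\ref{tab:run} lists the results for $\sigma^0_{had}=41.5$~nb. The flavour
fractions are taken from~\cite{MJRTZ}: $R_q=0.218$ for each down-type and
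$0.173$ for each up-type quark.

\begin{table}[h]
\centering
\begin{tabular}{c|c|c|c|c}
$\sqrt s$ [GeV] & ${\cal L}$ [ab$^{-1}$] & $\sigma_{had}$ [nb] & $N_i$ & $t_i$\\ \hline
87.9 & 40  & 4.0 & $1.52\times10^{11}$ & $-0.086$\\
91.2 & 125 & 30  & $3.56\times10^{12}$ & $-0.004$\\
94.3 & 40  & 7.8 & $2.96\times10^{11}$ & $+0.032$
\end{tabular}
\caption{The assumed scan. Cross sections are rounded down, and the event numbers
include a selection efficiency of 0.95.}
\label{tab:run}
\end{table}

The statistical precision depends on the quality of the tagger, so we need a
benchmark. We model it on the jet-origin identification of~\cite{Liang} and take
it to be symmetric under charge conjugation. Let $E_{qx}$ and $O_{qx}$ be the sum
and the difference of the probabilities for quark $q$ to be labelled $x$ and
$\bar x$:
\begin{equation}
 E=\begin{bmatrix}
 .908&.059&.007&.005&.004&.017\\
 .030&.795&.068&.035&.029&.043\\
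 .006&.038&.645&.111&.107&.093\\
 .006&.031&.175&.420&.257&.111\\
 .006&.031&.205&.292&.354&.112
 \end{bmatrix},\qquad
 O=\begin{bmatrix}
 .57&0&0&0&0\\
 0&.69&0&0&0\\
 0&0&.44&-.05&.02\\
 0&0&-.09&.30&-.10\\
 0&0&.02&-.13&.20
 \end{bmatrix}.
 \label{eq:tagger}
\end{equation}
Rows and columns are ordered $b,c,s,u,d$, and the last column of $E$ is the gluon
label. Merging the labels $u,d,g$ and averaging the last two rows of $E$
reproduces the tagging matrix of~\cite{MJRTZ}. The implied charge-flip rates of
19, 7, 16, 14 and 22\% are within two percentage points or so of those reported
in~\cite{Liang}. All projections refer to eq.~\eqref{eq:tagger} as printed.

The vector $\phi$ consists of five charge-even label indicators, with $g$ counted
as $d$, and five charge-odd ones, which equal $\pm1$ for the labels $x,\bar x$
and vanish otherwise.

\section{Analysis procedure and results}
\label{sec:analysis}
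\subsection{Reconstruction of the asymmetries}
Let $\theta$ be the polar angle of jet 1, and define
\begin{equation}
 \xi=\frac1n\,\frac{\cos\theta}{1+\cos^2\theta},\qquad n=2-\frac\pi2 .
\end{equation}
If jet 1 is the quark, $\langle\xi\rangle=A_q$ and
$\langle\xi^2\rangle=3/(8n)=0.874$. At each energy we form two event averages,
\begin{equation}
 S=\tfrac12\big\langle\phi_1\phi_2^T+\phi_2\phi_1^T\big\rangle,\qquad
 \Lambda=\tfrac12\big\langle\xi\,(\phi_1\phi_2^T-\phi_2\phi_1^T)\big\rangle .
\end{equation}
Neither depends on which jet is called 1, so we may evaluate them with the quark
as jet 1. Assumptions 1 and 2 give
\begin{equation}
 S=\tfrac12\sum_qR_q\,(m_qm_{\bar q}^T+m_{\bar q}m_q^T),\qquad
 \Lambda=\tfrac12\sum_qR_qA_q\,(m_qm_{\bar q}^T-m_{\bar q}m_q^T).
\end{equation}
By assumption 3, $S$ is invertible. Let $\ell_f$ be the columns of $M^{-1}$, so
that $m_g^T\ell_f=\delta_{fg}$. Then
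\begin{equation}
 S\ell_{\bar q}=\tfrac12R_qm_q,\quad \Lambda\ell_{\bar q}=\tfrac12R_qA_qm_q,\quad
 S\ell_q=\tfrac12R_qm_{\bar q},\quad \Lambda\ell_q=-\tfrac12R_qA_qm_{\bar q},
 \label{eq:dual}
\end{equation}
and therefore
\begin{equation}
 K\equiv S^{-1}\Lambda=M^{-1}\,\mathrm{diag}(\mu_f)\,M,\qquad
 \mu_{\bar q}=A_q,\quad\mu_q=-A_q .
 \label{eq:main}
\end{equation}
\emph{The ten eigenvalues of the measured matrix $K$ are $\pm A_q$, for every
invertible tagger.} The tagging probabilities, the flavour fractions, the
selection efficiencies and the luminosity have all dropped out. We did not assume
that the detector treats particles and antiparticles alike.

It remains to assign flavours to the eigenvalues, and to handle the fact that
quarks of equal charge have equal asymmetries in the SM. The spectrum then
consists of four groups, $\pm A_{up}$ and $\pm A_{down}$. At the three energies,
\begin{equation}
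 (A_{up},A_{down})=(-0.138,\,0.021),\quad(0.064,\,0.099),\quad(0.153,\,0.134).
\end{equation}
The gaps between the groups exceed the statistical errors by more than two orders
of magnitude.

Let $\Pi$ be the spectral projector of the measured $K$ onto the group $G$ that
contains $f=\bar q$. Let $\tilde M$ be a rough estimate of $M$, for example from
an uncalibrated simulation. Our estimator is
\begin{equation}
 \hat A_q=\frac{(\tilde MK\Pi\tilde M^{-1})_{ff}}{(\tilde M\Pi\tilde M^{-1})_{ff}} .
 \label{eq:est}
\end{equation}
Inserting eq.~\eqref{eq:main} and writing $Z=\tilde MM^{-1}$, we obtain its exact
large-sample bias,
\begin{equation}
 \hat A_q-A_q=\frac{\sum_{g\in G}\omega_g\,(\mu_g-\mu_f)}{\sum_{g\in G}\omega_g},
 \qquad \omega_g=Z_{fg}(Z^{-1})_{gf}.
 \label{eq:bias}
\end{equation}
The bias vanishes for any $\tilde M$ with a nonzero denominator if the couplings
within the group are equal. Otherwise, for $Z=1+\epsilon$, the weights with
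$g\neq f$ are $\omega_g=-\epsilon_{fg}\epsilon_{gf}+{\cal O}(\epsilon^3)$. A 1\%
error in $\epsilon$ together with a 1\% non-universality thus gives a relative
bias of order $10^{-6}$. If an eigenvalue is resolved from its neighbours, it can
be given its own projector and the bias vanishes again. The estimate $\tilde M$
serves only to name the eigenvalues.

\subsection{Fit without photons}
For $N$ events, $\mathrm{Cov}(\hat A_q,\hat A_{q'})=V_{qq'}/N$.
Appendix~\ref{sec:app1} gives, for the benchmark tagger,
\begin{equation}
 V_{bb}=8.7,\quad V_{cc}=9.6,\quad V_{ss}=27.2,\quad V_{uu}=1060,\quad V_{dd}=1130,
 \label{eq:V}
\end{equation}
with $V_{su}=8.0$ and $V_{sd}=-9.4$. The $b$ and $c$ estimators are uncorrelated
with each other and with the rest. These variances already include the cost of
not knowing $M$.

We fit the straight line~\eqref{eq:line} to the three points of
Table~\ref{tab:run}. With $N=\sum N_i=4.01\times10^{12}$,
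$\bar t=\sum N_it_i/N=-0.0045$ and $J=\sum N_i(t_i-\bar t)^2=1.40\times10^9$,
\begin{equation}
 \mathrm{Var}\,I_q=\frac{V_{qq}}{J},\qquad
 \mathrm{Var}\,P_q=V_{qq}\Big(\frac1N+\frac{\bar t^2}{J}\Big),\qquad
 \mathrm{Cov}(P_q,I_q)=-\frac{\bar t\,V_{qq}}{J}.
\end{equation}
Let $\delta_q$ be the relative error of $c_q$ obtained from
eq.~\eqref{eq:invert}. Its standard deviation is
$5.86\times10^{-5}\sqrt{V_{qq}}$ for down-type and
$2.23\times10^{-5}\sqrt{V_{qq}}$ for up-type quarks, that is
\begin{equation}
 \sigma(\delta_b,\delta_c,\delta_s,\delta_u,\delta_d)
 =(1.7,\ 0.69,\ 3.1,\ 7.3,\ 19.7)\times10^{-4}.
 \label{eq:direct}
\end{equation}
The asymmetries alone therefore determine all five couplings.

The hadronic width also measures $C=\sum_qc_q$, with a relative error $\eta_C$.
In \emph{fit A} we keep the direct value of $c_u$ and obtain $c_d$ by subtracting
the other four couplings from $C$:
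\begin{equation}
 \delta_u^A=\delta_u,\qquad
 \delta_d^A=4.55\,\eta_C-0.776\,(\delta_u+\delta_c)-\delta_s-\delta_b .
 \label{eq:A}
\end{equation}
Both statistical errors are about $7\times10^{-4}$. This is already below the
bound~\eqref{eq:floor} for $\sigma_t=0.1\%$, and no photon has been used.

\subsection{Fit with photons}
The radiative sample can also be used without calibration. Let $\rho_q$ be the
probability that an on-peak event of flavour $q$ has a tagged photon. As
in~\cite{MJRTZ}, we assume that it depends only on the quark charge, up to known
efficiencies. We also assume, as there, that the flavour tags respond in the same
way to quarks and antiquarks and in radiative and non-radiative events.

Let $H$ be the charge-even $5\times5$ block of $S$, and let $H_\gamma$ be the
same average with each event weighted by its photon tag $\gamma\in\{0,1\}$. If
$e_q$ is the charge-even part of $m_q$, then
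\begin{equation}
 H=\sum_qR_q\,e_qe_q^T,\qquad H_\gamma=\sum_qR_q\rho_q\,e_qe_q^T .
\end{equation}
The eigenvalues of $H^{-1}H_\gamma$ are therefore the $\rho_q$, and
eqs.~\eqref{eq:est} and~\eqref{eq:bias} carry over. Together with the inclusive
photon rate $\bar\rho$, they give the up-type fraction
\begin{equation}
 R_{up}=R_u+R_c=\frac{\bar\rho-\rho_b}{\rho_c-\rho_b}.
\end{equation}
Neither the photon acceptance nor the hadronisation background has to be known.

For the numerical estimate we use the working point of~\cite{MJRTZ} at which 10\%
of radiative events are kept and the purity is about 50\%. The generator-level
radiative fractions given there are 0.067 (down), 0.107 (up) and 0.081 (average).
The fake rate is then 0.0088, so $\rho_b=0.0149$ and $\rho_c-\rho_b=0.00365$.
Appendix~\ref{sec:app2} gives $\sigma(R_{up})=3.0\times10^{-5}$.

The photons fix the sums of the up-type and of the down-type couplings. The
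asymmetries supply the splitting within each sum, which is exactly what the
on-peak fit could not determine. In \emph{fit B} we set $c_u=R_{up}C-c_c$ and
$c_d=(1-R_{up})C-c_s-c_b$:
\begin{equation}
 \delta_u^B=2\eta_C+\frac{\delta R_{up}}{R_u}-\delta_c,\qquad
 \delta_d^B=3\eta_C-\frac{\delta R_{up}}{R_d}-\delta_s-\delta_b .
 \label{eq:B}
\end{equation}
In \emph{fit C} we take from the asymmetries only the ratios $c_u:c_c$ and
$c_d:c_s:c_b$:
\begin{equation}
 \delta_u^C=\eta_C+\frac{\delta R_{up}}{2R_u}+\frac{\delta_u-\delta_c}{2},\qquad
 \delta_d^C=\eta_C-\frac{\delta R_{up}}{3R_d}+\frac{2\delta_d-\delta_s-\delta_b}{3}.
 \label{eq:C}
\end{equation}

\begin{table}[t]
\centering
\begin{tabular}{l|cc|cc|cc}
 & \multicolumn{2}{c|}{statistical} & \multicolumn{2}{c|}{with $\eta_C$}
 & \multicolumn{2}{c}{with $\eta_C,\eta_0,\eta_P,\eta_I$}\\
 & $u$ & $d$ & $u$ & $d$ & $u$ & $d$\\ \hline
fit A (no photons) & 7.3 & 6.8 & 7.3 & 8.2 & 7.9 & 16\\
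fit B & 1.8 & 3.8 & \textbf{2.7} & \textbf{4.8} & 4.1 & 11\\
fit C & 3.7 & 13 & 3.9 & 13 & 3.9 & 13\\
mean of B and C & 2.3 & 7.1 & 2.7 & 7.4 & \textbf{3.1} & \textbf{8.8}
\end{tabular}
\caption{Relative uncertainties of $c_u$ and $c_d$ in units of $10^{-4}$, with no
prior on the tagger. Each normalisation $\eta$ that is included has an
independent uncertainty of $10^{-4}$. For $\sigma_t=0.1\%$, the projection
of~\cite{MJRTZ} is about 30 in these units, and the bounds~\eqref{eq:floor} are
14 for $u$ and 22 for $d$.}
\label{tab:res}
\end{table}

Table~\ref{tab:res} shows the results. Its middle columns correspond to the
assumptions of~\cite{MJRTZ}, where the theoretical normalisation is exact and the
luminosity is known to $10^{-4}$. Fit B then improves on 0.3\% by a factor of 11
for $c_u$ and 6 for $c_d$. To match this, the on-peak fit would need
$\sigma_t\lesssim2\times10^{-4}$ even with unlimited data.

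If the whole scan is scaled down to 40~ab$^{-1}$, fit B gives 0.046\% and
0.090\%. It is below both bounds~\eqref{eq:floor} for $\sigma_t=0.1\%$ once the
total luminosity exceeds about 6~ab$^{-1}$. The method does not improve on the
result of~\cite{MJRTZ} at 100~fb$^{-1}$.

The intercepts also separate the vector and axial couplings, a question left open
in~\cite{MJRTZ}. From $a_q^2=c_q/(1+r_q^2)$ and $v_q=r_qa_q$,
\begin{equation}
 \delta\ln v_q=\tfrac12\delta\ln c_q+\frac{\delta\ln P_q}{1-r_q^2},\qquad
 \delta\ln a_q=\tfrac12\delta\ln c_q-\frac{r_q^2\,\delta\ln P_q}{1-r_q^2}.
\end{equation}
The relative errors of $P_u$ and $P_d$ are $2.3\times10^{-4}$ and
$1.7\times10^{-4}$. With $c_q$ from fit B, the relative statistical errors of
$(v_u,a_u,v_d,a_d)$ are $(2.8,\,1.0,\,3.7,\,2.4)\times10^{-4}$.

\subsection{Discussion of systematic uncertainties}
The method needs a prediction for the normalisation of eq.~\eqref{eq:line}. We
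introduce three relative uncertainties: $\eta_0$ for the whole asymmetry (QCD
corrections), $\eta_P$ for the intercept (the electron couplings) and $\eta_I$
for the slope ($\alpha(M_Z)$ and the lever arm in $t$). By
eq.~\eqref{eq:invert},
\begin{equation}
 \delta_q\to\delta_q-(2+k_q)\,\eta_0-k_q\,\eta_P-2\,\eta_I .
\end{equation}
Inserting this in eqs.~\eqref{eq:A}, \eqref{eq:B} and~\eqref{eq:C} gives the last
columns of Table~\ref{tab:res}. The value $10^{-4}$ is an assumption. For
comparison, the projected relative QCD uncertainty of the $b$-quark asymmetry is
$2\times10^{-4}$ in the conservative and $3\times10^{-5}$ in the aggressive
scenario of~\cite{deBlas}, and the off-peak muon asymmetry should give
$\alpha(M_Z)$ to a few parts in $10^5$~\cite{Janot}.

Fit C does not rely on these expectations. At the SM point, any distortion of
$A_q(s)$ that is common to quarks of equal charge shifts their $\delta_q$ equally
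and cancels in eq.~\eqref{eq:C} to first order. This covers the three
normalisations, the beam-energy calibration, and the interference between
initial- and final-state radiation~\cite{JY}. Corrections due to the $b$ and $c$
masses are not common to a group and must be calculated.

Fits B and C inherit from~\cite{MJRTZ} the assumption that the flavour dependence
of the photon rate is known. This is demanding. An unaccounted relative
difference $\eta_\gamma$ between $\rho_d=\rho_s$ and $\rho_b$ shifts $R_{up}$ by
$2R_d\rho_b\eta_\gamma/(\rho_c-\rho_b)=1.8\,\eta_\gamma$, and hence shifts $c_u$
in fit B by $10\,\eta_\gamma$. Fit A is free of this assumption.

Finally, suppose that only the barrel $|\cos\theta|<0.8$ is used. The information
on $A_q$ is proportional to $\int c^2(1+c^2)^{-1}dc$ over the accepted range of
$c=\cos\theta$, so the errors in eq.~\eqref{eq:direct} grow by a factor of 1.3.

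\subsection{Discussion of correlations between the jets}
Like the fit of~\cite{MJRTZ}, our projections assume independent tags. The effect
of a small violation can be given explicitly. In events of flavour $f$, let
$\kappa_f^{gh}$ be the covariance between $\ell_g^T\phi$ of the quark jet and
$\ell_h^T\phi$ of the antiquark jet, taken to be independent of the angle.
Averaging eq.~\eqref{eq:psi} below gives the first-order shift
\begin{equation}
 \delta A_q=\sum_f\frac{R_f}{R_q}
 \Big[(A_f-A_q)\,\kappa_f^{q\bar q}-(A_f+A_q)\,\kappa_f^{\bar qq}\Big].
 \label{eq:corr}
\end{equation}

The term $\kappa_q^{q\bar q}$ does not contribute. It is the correlation between
the two correct tags, which biases an ordinary double-tag measurement of $R_q$ at
first order~\cite{LEP}. More generally, a fluctuation that rescales $m_f$ and
$m_{\bar f}$ event by event, independently of the angle, only redefines $R_f$ and
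leaves the spectrum of $K$ exactly unchanged.

What remains are correlations between two \emph{wrong} assignments, such as the
double charge flip $\kappa_q^{\bar qq}$. To keep the precision of
Table~\ref{tab:res}, the resulting shifts must be known to about $10^{-4}$ of the
asymmetries. We have not estimated them, as this requires a hadron-level
simulation. The requirement is hardest to meet for the direct $u$ and $d$
estimators, for which the variance of $\ell_q^T\phi$ reaches 11, compared with
1.4 for $s$. Fit B does not use those two estimators to obtain $c_u$ and $c_d$.

\section{Conclusions and outlook}
\label{sec:conclusions}
For pure $Z$ exchange, a rotation between quarks of equal charge cannot be
detected in double-tagged events. This limits the precision of $c_u$ and $c_d$ to
1.4 and 2.2 times the tagging uncertainty. We have shown that a scan of the
resonance removes the limitation. The five quark asymmetries are eigenvalues of a
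measurable matrix, and their slopes in energy give the absolute couplings.

With the scan planned at FCC-ee and the model assumptions of~\cite{MJRTZ}, the
precision improves from about 0.3\% to 0.03\% for $c_u$ and 0.05\% for $c_d$, and
no tagging calibration is needed. Allowing for normalisation uncertainties of
$10^{-4}$ in the asymmetries gives 0.03\% and 0.09\%. The vector and axial
couplings are separated with statistical errors below 0.04\%.

These are projections within a stated event model. A simulation of the
correlations in eq.~\eqref{eq:corr} and of the flavour dependence of the photon
rate is the natural next step. A combined likelihood that uses a common tagger at
all energies, or any available calibration, would reduce the statistical errors
further.

\appendix
\section{Coupling fit framework}
\label{sec:app}

\subsection{Variance of the asymmetries}
\label{sec:app1}
As long as the groups of eigenvalues are separated, $\Pi$ is an analytic function
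of $K$. The estimator~\eqref{eq:est} is then a smooth function of sample
averages, even if eigenvalues within a group coincide, and linear error
propagation applies.

We evaluate it at $\tilde M=M$. Differentiating $\Pi^2=\Pi$ shows that
$M\,\delta\Pi\,M^{-1}$ has vanishing diagonal elements, so
$\delta\hat A_q=m_{\bar q}^T\,\delta K\,\ell_{\bar q}$. We have
$\delta K=S^{-1}(\delta\Lambda-\delta S\,K)$, and eq.~\eqref{eq:dual} gives
$m_{\bar q}^TS^{-1}=2\ell_q^T/R_q$. Hence $\delta\hat A_q$ is the sample mean of
\begin{equation}
 \psi_q=\frac{\xi D_q-A_qT_q}{R_q},\qquad
 \left.\begin{matrix}T_q\\ D_q\end{matrix}\right\}
 =(\ell_q^T\phi_1)(\ell_{\bar q}^T\phi_2)\pm(\ell_{\bar q}^T\phi_1)(\ell_q^T\phi_2).
 \label{eq:psi}
\end{equation}
Its expectation vanishes, and $V_{qq'}=\langle\psi_q\psi_{q'}\rangle$.

For a charge-symmetric tagger, write $\ell_q^T\phi=(u_q+w_q)/2$ and
$\ell_{\bar q}^T\phi=(u_q-w_q)/2$, with $u_q$ even and $w_q$ odd. Then
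\begin{equation}
 D_q=\tfrac12\big[w_q(1)u_q(2)-u_q(1)w_q(2)\big],\qquad
 T_q=\tfrac12\big[u_q(1)u_q(2)-w_q(1)w_q(2)\big].
\end{equation}
Let $\langle\cdot\rangle_f$ be the average over a quark jet of flavour $f$, and
set $U=\langle u_q^2\rangle_f$, $W=\langle w_q^2\rangle_f$ and
$X=\langle u_qw_q\rangle_f$. Only $X$ changes sign for the antiquark jet.
Independence of the jets gives
\begin{equation}
 V_{qq}=\sum_f\frac{R_f}{R_q^2}\Big[\frac{\langle\xi^2\rangle}{2}(UW+X^2)
 -A_qA_f\,X(U+W)+\frac{A_q^2}{4}(U^2+W^2+2X^2)\Big].
 \label{eq:var}
\end{equation}
The terms quadratic in the asymmetries change $V_{qq}$ by at most 3\% at the
three energies, and we omit them. To the same accuracy,
\begin{equation}
 V_{qq'}=\frac{\langle\xi^2\rangle}{2R_qR_{q'}}\sum_fR_f
 \Big[\langle u_qu_{q'}\rangle_f\langle w_qw_{q'}\rangle_f
 +\langle u_qw_{q'}\rangle_f\langle w_qu_{q'}\rangle_f\Big].
 \label{eq:cov}
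\end{equation}

The values of $u_q$ on the five labels form the $q$-th column of the inverse of
$E$, after its last two columns are merged. Those of $w_q$ form the $q$-th column
of $O^{-1}$. Both are listed in Table~\ref{tab:dual}, and the resulting moments
in Table~\ref{tab:mom}. For example, for $q=s$,
\begin{equation}
 \sum_fR_f(UW+X^2)=0.218\,(0.00+11.41+1.22)+0.173\,(0.10+1.10)=2.96,
\end{equation}
so that $V_{ss}=0.437\times2.96/0.218^2=27.2$. The same sum equals 0.941, 0.655,
72.5 and 122.4 for $q=b,c,u,d$, which gives eq.~\eqref{eq:V}. The sum in
eq.~\eqref{eq:cov} is $0.693$ for the pair $(s,u)$ and $-1.02$ for $(s,d)$. It
vanishes for pairs of distinct flavours that involve $b$ or $c$, because $O$ is
block diagonal.

\begin{table}[h]
\centering
\begin{tabular}{c|rrrrr|rrrrr}
 & \multicolumn{5}{c|}{$u_q$ on label} & \multicolumn{5}{c}{$w_q$ on label}\\
$q$ & $b$ & $c$ & $s$ & $u$ & $d,g$ & $b$ & $c$ & $s$ & $u$ & $d$\\ \hline
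$b$ & 1.104 & $-0.040$ & $-0.005$ & $-0.006$ & $-0.006$ & 1.754 & 0 & 0 & 0 & 0\\
$c$ & $-0.081$ & 1.271 & $-0.057$ & $-0.039$ & $-0.034$ & 0 & 1.449 & 0 & 0 & 0\\
$s$ & 0.009 & $-0.084$ & 1.796 & $-0.121$ & $-0.708$ & 0 & 0 & 2.351 & 0.800 & 0.285\\
$u$ & 0.044 & 0.060 & 0.133 & 5.268 & $-3.364$ & 0 & 0 & 0.370 & 4.381 & 2.811\\
$d$ & $-0.076$ & $-0.205$ & $-0.866$ & $-4.102$ & 5.112 & 0 & 0 & $-0.050$ & 2.111 & 6.377
\end{tabular}
\caption{Dual functions of the benchmark tagger. The functions $w_q$ change sign
on antiquark labels and vanish on the gluon label.}
\label{tab:dual}
\end{table}

\begin{table}[h]
\centering\footnotesize
\begin{tabular}{c|c|c|c|c|c}
$q$ & $f=b$ & $f=c$ & $f=s$ & $f=u$ & $f=d$\\ \hline
$b$ & 1.11, 2.79, 1.10 & 0.04, 0.09, 0 & 0.01, 0.02, 0 & 0.01, 0.02, 0 & 0.01, 0.02, 0\\
$c$ & 0.10, 0.12, 0 & 1.28, 1.67, 1.27 & 0.06, 0.08, 0 & 0.05, 0.07, 0 & 0.05, 0.07, 0\\
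$s$ & 0.03, 0.04, 0 & 0.26, 0.40, 0 & 2.18, 3.64, 1.86 & 0.76, 1.26, $-0.39$ & 0.90, 1.35, 0.06\\
$u$ & 0.38, 0.13, 0 & 1.79, 0.91, 0 & 5.36, 3.06, $-1.32$ & 15.82, 10.12, 7.87 & 13.38, 8.43, $-4.89$\\
$d$ & 0.65, 0.19, 0 & 2.56, 1.34, 0 & 7.58, 4.85, 1.10 & 16.82, 12.32, $-5.86$ & 17.25, 15.70, 7.65
\end{tabular}
\caption{The moments $U,W,X$ entering eq.~\eqref{eq:var}.}
\label{tab:mom}
\end{table}

\subsection{Including the radiative sample}
\label{sec:app2}
Applied to $H^{-1}H_\gamma$, the same perturbation argument shows that
$\delta\hat\rho_q$ is the sample mean of $(\gamma-\rho_q)\tau_q/R_q$, where
$\tau_q=u_q(1)u_q(2)$. Since $R_{up}=2R_c$ and $1-R_{up}=3R_b$ at the SM point,
$\delta R_{up}$ is the sample mean of
\begin{equation}
 \frac{(\gamma-\bar\rho)-2(\gamma-\rho_c)\tau_c-3(\gamma-\rho_b)\tau_b}
      {\rho_c-\rho_b}.
 \label{eq:infl}
\end{equation}
Up to relative corrections of order $\rho_q$, its variance for $N_0$ on-peak
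events is
\begin{equation}
 \mathrm{Var}\,R_{up}=\frac{\sum_fR_f\rho_f\,Y_f}{N_0(\rho_c-\rho_b)^2},
\end{equation}
where $Y_f$ is the mean of $(1-2\tau_c-3\tau_b)^2$ in events of flavour $f$:
\begin{equation}
 Y_f=1-4\delta_{fc}-6\delta_{fb}+4\langle u_c^2\rangle_f^2
 +9\langle u_b^2\rangle_f^2+12\langle u_cu_b\rangle_f^2 .
\end{equation}
Table~\ref{tab:dual} gives $Y_f=6.16,\ 3.63,\ 1.02,\ 1.01,\ 1.01$ for
$f=b,c,s,u,d$. The numerator is then 0.0415, and
\begin{equation}
 \sigma(R_{up})=\frac{56}{\sqrt{N_0}}=3.0\times10^{-5}.
\end{equation}
At fixed flavour and tags, the mean of the numerator of eq.~\eqref{eq:infl} is of
order $\rho_c-\rho_b$, and the angular mean of $\psi_q$ is of the order of the
asymmetries. The correlation between $R_{up}$ and $\hat A_q$ is suppressed by the
product of these small quantities, and we neglect it in Table~\ref{tab:res}.

\end{document}
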